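# Weierstrass coefficients and a Torelli theorem for linear sections of subadjoint varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Liu identified the GIT quotient of the smooth codimension two linear sections of an exceptional subadjoint variety with a moduli space of genus one data. Liu conjectured that the identification extends to the complete quotients. We prove this conjecture and show that the coordinates of the quotient $\mathbb P(1,3,4,6)$ are the Weierstrass coefficients $a_1,a_3,a_4,a_6$. We also prove a Torelli theorem for linear sections of dimension at least two, with arbitrary singularities. We deduce the classification of all smooth codimension two sections up to isomorphism, describe their automorphism groups, and show that the general one is Kähler–Einstein.

## 1. Introduction

We work over $\mathbb C$. For $G$ of type $F_4,E_6,E_7,E_8$, the subadjoint variety $S\subset\mathbb PW$ is respectively
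$$LG(3,6),\qquad Gr(3,6),\qquad \mathbb S_6,\qquad E_7/P_7 .$$
It is homogeneous under $H=Sp_6,\ SL_6,\ Spin_{12},\ E_7$. With $e=1,2,4,8$, it has dimension $n=3e+3$ and index $r=2e+2$. The space $W$ carries an invariant symplectic form $\omega$ and an invariant quartic $q$.

Put $\Gamma=\operatorname{Aut}(S)$. Its identity component $\Gamma^\circ$ is the image of $H$. We have $\Gamma=\Gamma^\circ$ except in type $E_6$, where the index is two. We also use the auxiliary type $D_4$, where $S=(\mathbb P^1)^3$ and we take $H=SL_2^3\rtimes S_3$.

For a subspace $U\subset W$, let $S_U=S\cap\mathbb PU^\perp$ as a scheme. We call the points of $\mathbf G=Gr(2,W)$ *pencils*, and put
$$R_G=\bigoplus_{d\ge0}H^0(\mathbf G,\mathcal O(d))^H,\qquad \overline M_G=\operatorname{Proj}R_G .$$

### Previously known results

Vinberg [V] showed that $R_G$ is a polynomial ring with generators of degrees $1,3,4,6$.

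Liu [L] showed that $S_U$ is smooth exactly when $q|_U$ has four distinct zeros. Building on Bhargava–Ho [BH], Liu attached to such a pencil a datum $(C,L,\{L_1,L_2,L_3\})$, consisting of a genus one curve and line bundles of degree two. The Main Theorem of [L] says that this datum induces an isomorphism $\Phi_G$ between the open parts of $\overline M_G$ and $\overline M_{D_4}$ given by smooth sections. Three problems are left open there:

* extend $\Phi_G$ to the complete quotients (the conjecture in Remark 1.9);
* interpret the generators of $R_G$ and describe the semistable locus (Main Problem);
* decide whether isomorphisms between general sections come from $H$ (Question 1.10).

Extension of isomorphisms is known for smooth Fano sections of $LG(3,6)$ by Mukai's work, see [DM, Proposition 4]. Dedieu and Manivel [DM] also computed the automorphism group of the general codimension two section in that case. Automorphisms of smooth hyperplane sections are treated in [BM]. The later paper [LM] studies an analogous family of sections of the spinor tenfold. To my knowledge, the three problems have otherwise remained open.

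### New results

In all four theorems, $G$ has type $F_4,E_6,E_7$ or $E_8$.

**Theorem A.** *The formulas (4.1) below define invariants $a_i\in R_G$ of degree $i$, for $i=1,3,4,6$. For a pencil $U$, put*
$$E_U:\quad y^2+a_1xy+a_3y=x^3+a_4x+a_6 .$$
*Let $O$ be its point at infinity.*

1. *$R_G=\mathbb C[a_1,a_3,a_4,a_6]$, and restriction is an isomorphism of graded rings $R_G\to R_{D_4}$.*
2. *If $S_U$ is smooth, Liu's datum is isomorphic to $(E_U,\mathcal O(2O),\{\mathcal O(3O-P_i)\})$, where $P_1+P_2+P_3$ is cut out by the line $y=0$.*
3. *$\Phi_G$ extends to an isomorphism $\overline M_G\cong\overline M_{D_4}$.*
4. *$U$ is unstable if and only if $E_U$ is cuspidal and $y=0$ is its cuspidal tangent.*

**Theorem B.** *Let $X,X'$ be linear sections of $S$ of the expected dimension, with arbitrary singularities, and suppose $\dim X\ge2$.*

1. *Every isomorphism $\phi:X\to X'$ with $\phi^*\mathcal O(1)\cong\mathcal O(1)$ extends to a unique automorphism of $S$. If $\dim X\geq3$, every isomorphism satisfies this condition.*
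2. *Let $1\le k<r$, and let $\mathbf G_k\subset Gr(k,W)$ be the open set where $S_U$ has codimension $k$. Then $[\mathbf G_k/\Gamma]$ is an open substack of the stack $\mathcal F$ of projective Gorenstein schemes with ample anticanonical bundle. We have $\mathbf G_2=\mathbf G$, and the open substack $[\mathbf G^{ss}/\Gamma]$ has good moduli space $\mathbb P(1,3,4,6)$.*

Let $J$ be the cubic Jordan algebra attached to $G$, with norm $N$ and trace zero part $J_0$. Its automorphism group is
$$K=SO_3,\qquad PGL_3\rtimes\mathbb Z/2,\qquad PSp_6,\qquad F_4 .$$
One has $W=\mathbb C\oplus J\oplus J\oplus\mathbb C$. For $\xi=(\alpha,b,\beta)\in\Sigma:=\mathbb C\oplus J_0\oplus\mathbb C$, put
$$u_\xi=(\alpha,1,0,0),\quad v_\xi=(\beta,b,0,1),\quad U_\xi=\operatorname{span}(u_\xi,v_\xi),\quad S_\xi=S_{U_\xi}.$$
Let $(\lambda,\gamma)\in\mathbb G_m\times K$ act on $\Sigma$ by $\xi\mapsto(\lambda\alpha,\lambda^2\gamma b,\lambda^3\beta)$.

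**Theorem C.**

1. *Up to isomorphism, the smooth codimension two sections are the $S_\xi$ for which the cubic $E: y^2+\alpha xy+\beta y=N(x+b)$ is smooth. Two of them are isomorphic if and only if their parameters lie in the same $\mathbb G_m\times K$-orbit.*
2. *Over a point of Liu's moduli space with $\rho$ distinct bundles $L_i$ lie exactly $4-\rho$ isomorphism classes. They are distinguished by the degree of the minimal polynomial of $b$. The GIT-polystable one is the one with $b$ diagonalisable. In particular, the set of isomorphism classes is independent of $G$.*
3. *For every smooth $S_\xi$ there is an exact sequence*
$$1\to K_b\to\operatorname{Aut}(S_\xi)\to E[2]\rtimes\mu\to1,$$
*where $K_b$ is the stabiliser of $b$ and $\mu=\{\lambda\in\mathbb G_m:\lambda^ia_i=a_i\text{ for all }i\}$.*

For example, $b=0$ gives in type $E_8$ a one-parameter family of Fano $25$-folds whose connected automorphism group is $F_4$.

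**Theorem D.** *A general codimension two section admits a Kähler–Einstein metric. A smooth $S_\xi$ with $b$ not diagonalisable admits none.*

Theorem D does not decide the question for every smooth polystable section.

## 2. Standard facts

For the facts in this section see [Cl], [Kr] and [L, §2]. Let $J=\mathcal H_3(\mathbb A)$, where $\mathbb A$ is the complex composition algebra of dimension $e$. Type $D_4$ corresponds to the diagonal subalgebra $J=\mathbb C^3$, with $K=S_3$. This gives the inclusion $W_{D_4}\subset W$.

Write $\langle\ ,\ \rangle$ for the trace form and $z^\#$ for the adjoint, and put $z\times z'=(z+z')^\#-z^\#-z'^\#$. Then
$$N(z+z')=N(z)+\langle z^\#,z'\rangle+\langle z,z'^\#\rangle+N(z'),\qquad 1\times z=\operatorname{tr}(z)-z .$$
For $w=(\alpha,b,c,\delta)\in W$,
$$\omega(w,w')=\alpha\delta'-\alpha'\delta+\langle b',c\rangle-\langle b,c'\rangle,$$
$$q(w)=(\alpha\delta-\langle b,c\rangle)^2-4\langle b^\#,c^\#\rangle+4\alpha N(c)+4\delta N(b).$$
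The variety $S$ is the closure of $\{[1:z:z^\#:N(z)]\}$. Put $o=[1:0:0:0]$.

**(F1)** The group $\Gamma\subset PGL(W)$ preserves $\omega$ and $q$ up to scalars. The affine tangent spaces of $S$ are Lagrangian, and their union is $\{q=0\}$. The one at $o$ is $\{c=\delta=0\}$. A point with $q\ne0$ lies on a unique secant line of $S$.

**(F2)** Let $\operatorname{Str}(J)$ be the reductive group of $g\in GL(J)$ with $N\circ g=\nu(g)N$ for a scalar $\nu(g)$. Its identity component is transitive on $\{N\neq0\}$. The stabiliser of $1$ in $\operatorname{Str}(J)$ is $K$. Define the linear map $g^\#$ by $(gz)^\#=g^\#z^\#$. The elements of $\Gamma$ fixing $o$ are uniquely of the form $n_zm_g$, where
$$m_g(w)=(\alpha,\ gb,\ g^\#c,\ \nu(g)\delta),$$
$$n_z(w)=(\alpha+\langle b,z\rangle+\langle c,z^\#\rangle+\delta N(z),\ \ b+c\times z+\delta z^\#,\ \ c+\delta z,\ \ \delta).$$
In particular $\Gamma=\Gamma^\circ K$.

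**(F3)** Let $e\geq1$. Two elements of $J$ are $K$-conjugate, equivalently $K^\circ$-conjugate, if and only if they have the same characteristic and minimal polynomials. This is classical linear algebra for $e\le4$ and [J, p. 389, Theorem 10] for $e=8$; see also [NY].

Every Jordan type occurs, since every complex matrix is similar to a symmetric one. A characteristic polynomial with $\rho$ distinct roots therefore gives $4-\rho$ orbits.

These orbits are totally ordered by closure, so their dimensions are distinct. Indeed, if $b=b_s+b_n$ is the Jordan decomposition in $\mathbb C[b]$, then $b_s+tb_n$ is conjugate to $b$ for $t\ne0$ and tends to $b_s$. If $b_n^2\neq0$, then $b_s+tb_n+b_n^2$ is conjugate to $b$ for $t\neq0$ and tends to the intermediate type.

Finally, define an $H$-equivariant cubic map $w\mapsto w^\flat$ by $\omega(w^\flat,\cdot)=\frac12dq_w$. Differentiating $q$ expresses $w^\flat$ through $N,\#,\times,\langle\ ,\ \rangle$, so $\flat$ is compatible with $W_{D_4}\subset W$. When $c=0$ we get
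$$(\alpha,b,0,\delta)^\flat=(\alpha^2\delta+2N(b),\ \alpha\delta b,\ 2\delta b^\#,\ -\alpha\delta^2).\tag{2.1}$$

## 3. A normal form

The space $\Sigma$ plays a role like that of a Kostant section, but it also detects the non-closed orbits. This section and the next include type $D_4$.

For $\xi=(\alpha,b,\beta)$, put $\sigma=\operatorname{tr}(b^\#)$, so that $N(s+tb)=s^3+\sigma st^2+N(b)t^3$. Then
$$q(su_\xi+tv_\xi)=4s^3t+\alpha^2s^2t^2+(2\alpha\beta+4\sigma)st^3+(\beta^2+4N(b))t^4.\tag{3.1}$$
Thus $[u_\xi]$ is a simple zero of $q|_{U_\xi}$.

**Proposition 3.1.**

1. *If $p$ is a simple zero of $q|_U$, some element of $\Gamma^\circ$ takes $(U,p)$ to a pair $(U_\xi,[u_\xi])$.*
2. *The elements of $\Gamma$ taking $(U_\xi,[u_\xi])$ to $(U_{\xi'},[u_{\xi'}])$ are exactly the $m_{\lambda^{-1}\gamma}$ with $(\lambda,\gamma)\in\mathbb G_m\times K$ and $(\lambda,\gamma)\xi=\xi'$.*

*Proof.* (1) Choose a basis $u,v$ of $U$ with $p=[u]$. By (F1) and homogeneity we may assume $u=(\alpha,z,0,0)$. By (2.1), $u^\flat=(2N(z),0,0,0)$. Hence $dq_u(v)=4N(z)\delta(v)$, where $\delta(v)$ is the last coordinate of $v$. This is nonzero because the zero is simple.

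Apply some $m_g\in\Gamma^\circ$ to get $z=1$, and scale $v$ to the form $(\beta,b,c,1)$. Now $n_{-c}$ kills the third coordinate of $v$ and changes only the first coordinate of $u$. Subtracting a multiple of $u$ from $v$ makes the second coordinate of $v$ traceless.

(2) Such an element $h$ fixes $o=[u_\xi^\flat]=[u_{\xi'}^\flat]$, so $h=n_zm_g$. The second coordinate of $hu_\xi$ is $g1$, which must be a scalar. So $g=\lambda^{-1}\gamma$ with $\gamma\in K$. The third coordinate of $hv_\xi$ is $\nu(g)z$, which must vanish. So $z=0$. Finally,
$$hu_\xi=\lambda^{-1}(\lambda\alpha,1,0,0),\qquad hv_\xi=\lambda^{-3}(\lambda^3\beta,\lambda^2\gamma b,0,1).$$
Since $\gamma b$ is traceless, $\xi'=(\lambda,\gamma)\xi$. The same formulas give the converse. ∎

## 4. Proof of Theorem A

For $u,v\in W$ write
$$q(su+tv)=\sum_{i=0}^4\binom4if_i\,s^{4-i}t^i,\qquad (su+tv)^\flat=\sum_{i=0}^3w_i\,s^{3-i}t^i,$$
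and put
$$g_2=f_0f_4-4f_1f_3+3f_2^2,\qquad g_3=f_0f_2f_4+2f_1f_2f_3-f_2^3-f_0f_3^2-f_1^2f_4,$$
$$\tau=3\omega(w_0,w_3)-\omega(w_1,w_2).$$
Here $g_2,g_3$ are the classical invariants of a binary quartic. The function $\tau$ is obtained from $\omega$ and the invariant skew form on binary cubics. All three are $SL_2\times H$-invariant, so they are elements of $R_G$, of degrees $4,6,3$.

Define $a_1,a_3,a_4,a_6$ successively by
$$\begin{aligned}
\omega(u,v)&=a_1, & g_2&=\tfrac1{12}a_1^4-2a_1a_3-4a_4,\\
\tau&=a_1^3-12a_3,\qquad & g_3&=-\tfrac1{216}a_1^6+\tfrac16a_1^2(a_1a_3+2a_4)-a_3^2-4a_6 .
\end{aligned}\tag{4.1}$$
The formulas on the right say that $g_2=c_4/12$ and $g_3=c_6/216$, where $c_4,c_6$ are the usual invariants of the Weierstrass equation $E_U$. So $g_2^3-27g_3^2$ is the discriminant of $E_U$, and up to a constant that of $q|_U$. By [L, Theorem 1.7(1)], $S_U$ is smooth if and only if $E_U$ is.

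**Lemma 4.1.** *At $(u_\xi,v_\xi)$ we have $(a_1,a_3,a_4,a_6)=(\alpha,\beta,\sigma,N(b))$. Thus $E_{U_\xi}$ is the curve $y^2+\alpha xy+\beta y=N(x+b)$.*

*Proof.* Clearly $\omega(u_\xi,v_\xi)=\alpha$. Apply (2.1) to $su_\xi+tv_\xi=(\alpha s+\beta t,\ s+tb,\ 0,\ t)$, using $(s+tb)^\#=s^2-stb+t^2b^\#$. This gives
$$w_0=(2,0,0,0),\qquad w_1=(\alpha^2,\alpha,2,0),$$
$$w_2=(2\alpha\beta+2\sigma,\ \alpha b+\beta,\ -2b,\ -\alpha),\qquad w_3=(\beta^2+2N(b),\ \beta b,\ 2b^\#,\ -\beta).$$
Hence $\omega(w_0,w_3)=-2\beta$ and $\omega(w_1,w_2)=6\beta-\alpha^3$. So $\tau=\alpha^3-12\beta$ and $a_3=\beta$. By (3.1),
$$(f_0,\dots,f_4)=\big(0,\ 1,\ \alpha^2/6,\ \sigma+\alpha\beta/2,\ \beta^2+4N(b)\big).$$
Substituting in $g_2$ and $g_3$ gives $a_4=\sigma$ and $a_6=N(b)$. ∎

**Proof of (1).** Evaluation at $u_\xi\wedge v_\xi$ gives a homomorphism $R_G\to\mathbb C[\Sigma]$. The map $(\alpha,b,c,\delta)\mapsto(t^3\alpha,tb,t^{-1}c,t^{-3}\delta)$ comes from $H$. With $\lambda=t^2$, it sends $u_\xi\wedge v_\xi$ to $\lambda^{-1}u_{\lambda\xi}\wedge v_{\lambda\xi}$. So the homomorphism is graded, for the weights $1,2,3$ on $\Sigma$. It is injective because the $H$-translates of the $U_\xi$ are dense in $\mathbf G$, by Proposition 3.1(1).

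The image of $H$ in $GL(W)$ contains the $m_\gamma$ with $\gamma\in K^\circ$ (with $\gamma\in S_3$ in type $D_4$). So the image of $R_G$ consists of invariants of this group. A general $b$ is conjugate to a diagonal matrix, and an invariant is symmetric in the diagonal entries. The image therefore lies in the polynomial ring $\mathbb C[\alpha,\beta,\sigma,N(b)]$. By Lemma 4.1 it equals this ring.

Hence $R_G=\mathbb C[a_1,a_3,a_4,a_6]$ in all five types. Since $\omega,q,\flat$ are compatible with $W_{D_4}\subset W$, restriction sends $a_i$ to $a_i$.

**Proof of (2).** We recall the datum from [L, §2.3 and Proposition 3.3]. The curve $C$ is the smooth double cover of $\mathbb PU$ whose general fibre consists of the two ends of the secant through the given point. It comes with a map $\kappa:C\to S$, and $L$ is the pullback of $\mathcal O_{\mathbb PU}(1)$. The bundles $L_i$ are defined by
$$\operatorname{div}(\kappa\times\kappa)^*\omega=3\Delta_C+\sum_{i=1}^3\{(P,Q):P+Q\in|L_i|\}.\tag{4.2}$$

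We may assume $U=U_\xi$. On $E=E_U$ put $z=x+b$ and $\bar y=-y-\alpha x-\beta$. The equation of $E$ reads $y\bar y=-N(z)$, and negation is $P=(x,y)\mapsto\bar P=(x,\bar y)$. Define
$$\hat\kappa(x,y)=(y^2,\ -yz,\ z^\#,\ \bar y).$$
This equals $y^2(1,z',z'^\#,N(z'))$ for $z'=-z/y$, so it defines a map $E\to S$. Moreover
$$\hat\kappa(x,\bar y)-\hat\kappa(x,y)=(y-\bar y)(xu_\xi+v_\xi).$$
So the images of $P$ and $\bar P$ are the ends of the secant through $[xu_\xi+v_\xi]$. This identifies $C=E$, $\kappa=[\hat\kappa]$ and $L=\mathcal O(2O)$.

An affine zero of $\hat\kappa$ would satisfy $y=\bar y=0$ and $z^\#=0$, and would be a singular point of $E$. At $O$, the coordinate $y^2$ has a pole of order six and the others have poles of smaller order. So $\hat\kappa$ is a nowhere vanishing section of $W\otimes\mathcal O(6O)$, and $\kappa(O)=o$.

The restriction of $(\kappa\times\kappa)^*\omega$ to $\{O\}\times E$ is therefore the section $\bar y$ of $\mathcal O(6O)$. Its divisor is $3O+\sum\bar P_i$. By (4.2), $L_i=\mathcal O(O+\bar P_i)=\mathcal O(3O-P_i)$.

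**Proof of (3).** By definition, $\Phi_G$ sends $U$ to the class of a $D_4$-pencil with the same datum. By (2), a $D_4$-pencil with the same $a_i$ has the same datum. So $\Phi_G$ is the restriction of the isomorphism given by (1).

**Proof of (4).** By (1), $U$ is unstable if and only if all $a_i$ vanish, in which case $E_U$ is $y^2=x^3$. Conversely, suppose $y=0$ is a cuspidal tangent. Then $x^3+a_4x+a_6$ has a triple root, so $a_4=a_6=0$. The origin is singular, so $a_3=0$. It is a cusp, so $a_1=0$. ∎

## 5. Proof of Theorem B

From now on $e\ge1$. Let $\mathcal N$ be the normal bundle of $S\subset\mathbb PW$. Let $\hat T$ be the bundle of affine tangent spaces, and put $\mathcal E=\hat T(1)$. There are exact sequences
$$0\to\mathcal O\to\mathcal E\to T_S\to0,\qquad 0\to\mathcal E\to W\otimes\mathcal O(1)\to\mathcal N\to0.\tag{5.1}$$
The class of the first is a nonzero multiple of $c_1(\mathcal O(1))$. Since $\hat T$ is Lagrangian, $\mathcal N\cong\mathcal E^*(2)$.

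Vanishing of the following kind was used by Christophersen and Ilten [CI] to study deformations of complete intersections in Grassmannians.

**Lemma 5.1.** *We have $H^i(S,\mathcal E(d))=0$ for $0<i<n$ and all $d$. Also $H^0(S,\mathcal E(d))=0$ for $d<0$.*

*Proof.* Line bundles on $S$ have no intermediate cohomology. As $S$ is Hermitian symmetric, $T_S$ and $\Omega_S$ are irreducible homogeneous bundles. Their highest weights are the highest root and minus the marked simple root. Bott's theorem gives the following:

* $T_S(d)$ for $d\ge0$, and $\Omega_S(m)$ for $m\ge2$, have no higher cohomology;
* $\Omega_S(1)$ has no cohomology;
* the only cohomology of $\Omega_S$ is $H^1=\mathbb Cc_1(\mathcal O(1))$.

This proves the lemma for $d\ge0$. The sequence $0\to\Omega_S\to\mathcal E^*\to\mathcal O\to0$ also gives
$$H^{>0}(\mathcal E^*(m))=0\ \ (m\ge0),\qquad H^0(\mathcal E^*(m))=0\ \ (m\le0),\qquad H^0(\mathcal E^*(1))=W^*.$$

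Let $d<0$. The map $W\otimes H^0(\mathcal O(d+1))\to H^0(\mathcal N(d))$ is bijective: for $d=-1$ it is $\omega:W\to W^*$, and for $d\le-2$ both sides vanish. Hence $H^0(\mathcal E(d))=H^1(\mathcal E(d))=0$.

It remains to treat $2\le i<n$. If $-r<d<0$, then $T_S(d)=\Omega^{n-1}_S(r+d)$ has no $H^i$, by Akizuki–Nakano vanishing. If $d\le-r$, Serre duality gives $H^i(\mathcal E(d))^*=H^{n-i}(\mathcal E^*(-r-d))=0$. ∎

Write the homogeneous coordinate ring of $S$ as $A=Q/I$, where $Q=\operatorname{Sym}W^*$. It is normal and Cohen–Macaulay. So the linear equations of $X$ form a regular sequence, generating an ideal $\mathfrak a\subset A$.

Restrict $\mathcal O$ and $\mathcal E$ to one hyperplane at a time. The long exact sequences give
$$\bigoplus_dH^0(X,\mathcal O(d))=A/\mathfrak a,\qquad H^i(X,\mathcal O(d))=H^i(X,\mathcal E(d))=0\quad(0<i<\dim X),\tag{5.2}$$
$$H^0(X,\mathcal E(d))=0\quad(d<0),\qquad H^0(X,\mathcal E)=H^0(S,\mathcal E).\tag{5.3}$$
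The same holds for $X'$, with ideal $\mathfrak a'$.

**Proof of (1).** Put $B=A/\mathfrak a$ and $B'=A/\mathfrak a'$. By (5.2), $\phi$ induces a graded isomorphism $\psi:B'\to B$, unique up to scaling. Let $\psi_1:A\to B'\to B$ be the composite. We claim that $\psi_1$ lifts uniquely to a graded homomorphism $A\to A$. Since $A/\mathfrak a^j$ agrees with $A$ in degrees below $j$, it suffices to show that each graded lift $\psi_j:A\to A/\mathfrak a^j$, $j\geq1$, lifts uniquely to $A/\mathfrak a^{j+1}$.

The square zero ideal $M=\mathfrak a^j/\mathfrak a^{j+1}$ is a direct sum of copies of $B(-j)$. As an $A$-module through $\psi_1$, it is therefore a direct sum of copies of $B'(-j)$.

Lift $\psi_j$ to a graded map $Q\to A/\mathfrak a^{j+1}$. Its restriction to $I$ is an element of $\operatorname{Hom}_A(I/I^2,M)_0$, which we need to vanish. The possible lifts differ by degree zero derivations $Q\to M$. So it suffices to show that the first arrow below is bijective:
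$$W\otimes B'_{1-j}=\operatorname{Der}(Q,B')_{-j}\longrightarrow\operatorname{Hom}_A(I/I^2,B')_{-j}\longrightarrow H^0(X',\mathcal N(-j)).$$
The second arrow is sheafification. It is injective because $B'$ is the section ring of $X'$. The composite is bijective by (5.1), because $H^0(X',\mathcal E(-j))=H^1(X',\mathcal E(-j))=0$. This proves the claim.

Applying the claim to $\psi^{-1}$ and to the identity maps shows that the lift is invertible. It gives an automorphism of $S$ extending $\phi$. Any such automorphism is linear, and can be scaled to lift $\psi$. So it is unique.

Now suppose $\dim X=n-k\ge3$. The smooth variety $S\setminus X$ is a union of $k$ affine open sets, so its homology vanishes in degrees $\ge n+k$. By duality, $H^i_c(S\setminus X,\mathbb Z)=0$ for $i\le\dim X$. Hence $H^2(X,\mathbb Z)=H^2(S,\mathbb Z)$. Since $H^1(X,\mathcal O_X)=0$, the exponential sequence gives $\operatorname{Pic}X=\mathbb Z\,\mathcal O(1)$. The same holds for $X'$, so every isomorphism preserves $\mathcal O(1)$.

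**Proof of (2).** For $k<r$, the section $X=S_U$ is Gorenstein, with $\omega_X=\mathcal O(k-r)$ and $\dim X\ge3$.

The map $\mathbf G_k\to\operatorname{Hilb}(S)$ is injective by (5.2). Its differential $\operatorname{Hom}(U,W/U)\to U^*\otimes H^0(X,\mathcal O(1))$ is bijective, and its source is smooth. So it is an open immersion.

By (5.1)–(5.3),
$$H^1(X,T_S)=0,\qquad H^0(X,T_S)=H^0(S,T_S)=\operatorname{Lie}\Gamma .$$
Let $\Lambda'\to\Lambda$ be a small extension of Artin local $\mathbb C$-algebras, with kernel $\mathfrak k$. Let $X_\Lambda\subset S_\Lambda$ be an embedded deformation of $X$, and let $X_{\Lambda'}$ be an abstract deformation extending it. Since $S$ is smooth and $H^1(X,T_S)=0$, the embedding extends to $X_{\Lambda'}$. The extensions form a torsor under
$$H^0(X,T_S)\otimes\mathfrak k=\ker\big(\Gamma(\Lambda')\to\Gamma(\Lambda)\big).$$
So $[\mathbf G_k/\Gamma]\to\mathcal F$ is étale. By (1) it is fully faithful on $\mathbb C$-points. It is therefore an open immersion.

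Since $\operatorname{Pic}S=\mathbb Z\,\mathcal O(1)$, distinct hyperplanes cut out distinct prime divisors. So $\mathbf G_2=\mathbf G$. Finally, $\Gamma=\Gamma^\circ K$, and $K$ fixes $\omega$ and $q$, hence the $a_i$. Thus $\mathbf G^{ss}/\!/\Gamma=\overline M_G=\mathbb P(1,3,4,6)$. ∎

## 6. Proof of Theorem C

By Theorem B, isomorphism classes of sections are $\Gamma$-orbits of pencils, and $\operatorname{Aut}(S_U)$ is the stabiliser $\Gamma_U$. It remains to remove the marked zero in Proposition 3.1.

**Lemma 6.1.** *If $S_U$ is smooth, then $\Gamma_U$ is transitive on the four zeros of $q|_U$.*

*Proof.* Two zeros give normal forms $\xi=(\alpha,b,\beta)$ and $\xi'=(\alpha',b',\beta')$. The pencils $U_\xi$ and $U_{\xi'}$ are $H$-conjugate, so they have the same image in $\mathbb P(1,3,4,6)$. By Lemma 4.1, after acting by $\mathbb G_m$ we may assume that $\alpha=\alpha'$, $\beta=\beta'$, and $b,b'$ have the same characteristic polynomial.

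By Proposition 3.1(2), the stabiliser of $\xi$ in $\mathbb G_m\times K$ is isomorphic to a subgroup of finite index in $\Gamma_U$. It contains $K_b$ with finite index, because the $a_i$ do not all vanish. The same holds for $\xi'$. Hence
$$\dim K_b=\dim\Gamma_U=\dim K_{b'}.$$
Distinct orbits with the same characteristic polynomial have distinct dimensions (§2), so $b$ and $b'$ are conjugate. Proposition 3.1(2) now gives an element of $\Gamma_U$ taking one zero to the other. ∎

**Proof of (1).** The first statement follows from Proposition 3.1(1) and Lemma 4.1. If $U_\xi$ and $U_{\xi'}$ are $\Gamma$-conjugate, then so are the marked pencils, by Lemma 6.1. The second statement thus follows from Proposition 3.1(2).

**Proof of (2).** The points $P_i$ are $(-b_i,0)$, where the $b_i$ are the eigenvalues of $b$. So $b$ has $\rho$ distinct eigenvalues, and the count follows from (1) and (F3). The fibre of $\mathbf G^{ss}\to\overline M_G$ is the union of the corresponding $H$-orbits. Each of them has the orbit with $b$ diagonalisable in its closure, so that orbit is the closed one.

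**Proof of (3).** Put $U=U_\xi$. The group $\Gamma_U$ acts on $C=E$, preserving $L$ and the multiset $\{L_i\}$. We first show that
$$\operatorname{Aut}(E,L,\{L_i\})=E[2]\rtimes\mu .$$
An automorphism preserving $L=\mathcal O(2O)$ sends $O$ into $E[2]$. Translations by $E[2]$ fix every line bundle of degree two. An automorphism fixing $O$ and $\{L_i\}$ fixes $\operatorname{div}y=\sum P_i-3O$. It thus has the form $(x,y)\mapsto(\lambda^2x+x_0,\lambda^3y)$. Since $\sum x(P_i)=0$, we get $x_0=0$. Such a map preserves $E$ exactly when $\lambda\in\mu$.

The point $O$ lies over $[u_\xi]$. So its stabiliser in $\Gamma_U$ consists of the $m_{\lambda^{-1}\gamma}$ with $(\lambda,\gamma)\xi=\xi$. By the formula for $\hat\kappa$, such an element acts on $E$ by $(x,y)\mapsto(\lambda^2x,\lambda^3y)$. The kernel of the action is therefore $K_b$.

For $\lambda\in\mu$, the elements $b$ and $\lambda^{-2}b$ have the same characteristic polynomial, and minimal polynomials of the same degree. They are conjugate by (F3), so the image of $\Gamma_U$ contains $\mu$. By Lemma 6.1, the image is transitive on the set $E[2]$ of ramification points. So it is all of $E[2]\rtimes\mu$. ∎

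**Answer to Question 1.10 of [L].** In types $F_4,E_7,E_8$ the answer is yes, for all pencils, by Theorem B.

In type $E_6$, isomorphic smooth sections have $H$-conjugate pencils, by Theorem C(1) and (F3). However, not every isomorphism comes from $H$. Here $J$ is the algebra of $3\times3$ matrices, and we may take $b$ symmetric. Transposition then gives an element of $\Gamma_U\setminus\Gamma^\circ$. By uniqueness in Theorem B, its restriction to $S_U$ is not induced by $H$.

## 7. Proof of Theorem D

We use two known results.

* A Fano manifold is Kähler–Einstein if and only if it is K-polystable [CDS, T, Be].
* K-semistability is an open condition. The stack $\mathcal M^K$ of K-semistable Fano varieties of given dimension and volume has a good moduli space $\pi:\mathcal M^K\to M^K$. The closed points of $\mathcal M^K$ are the K-polystable varieties. See [X].

**Lemma 7.1.** *The section $X_0=S\cap\{\alpha=\delta=0\}$ is a K-polystable Fano variety.*

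*Proof.* It is the intersection of two opposite Schubert divisors, that is, a Richardson variety. So it is integral with rational singularities [Br]. It is Gorenstein, hence has canonical singularities, and $-K_{X_0}=\mathcal O(2e)$.

Let $\Gamma_0$ be the reductive group generated by the $m_g$ and the involution $\iota(\alpha,b,c,\delta)=(\delta,c,b,\alpha)$. It acts on $X_0$.

The Jordan identities $z^{\#\#}=N(z)z$ and $z\times(z^\#\times z')=N(z)z'+\langle z,z'\rangle z^\#$ show that points of $S$ satisfy
$$b^\#=\alpha c,\qquad c^\#=\delta b,\qquad b\times(c\times z')=\alpha\delta z'+\langle b,z'\rangle c\quad\text{for all } z'\in J .$$
So on $X_0$ both $b$ and $c$ have rank at most one, and $c\in b\times J$ if $b\ne0$.

The group $\operatorname{Str}(J)$ is transitive on elements of rank one. So $Y_1=X_0\cap\{c=0\}$ and $Y_2=X_0\cap\{b=0\}$ are disjoint closed orbits, exchanged by $\iota$.

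At any other point we may move $b$ to $\operatorname{diag}(1,0,0)$. Then $b\times J$ is the lower block $\mathcal H_2(\mathbb A)$, and $c$ is a nonzero isotropic vector for its determinant form. The stabiliser of $b$ contains a group acting on this block as $SO_{e+2}$, which is transitive on such vectors. So $X_0\setminus(Y_1\cup Y_2)$ is a single orbit.

Thus the only nonempty proper closed $\Gamma_0$-stable subset of $X_0$ is $Y_1\sqcup Y_2$, which is disconnected.

Suppose that the equivariant alpha invariant $\alpha_{\Gamma_0}(X_0)$ is less than $1$. Then there are an invariant linear system $\mathcal D\subset|-mK_{X_0}|$ and $t<1$ such that $(X_0,\frac tm\mathcal D)$ is not klt. Its non-klt locus is a nonempty proper closed invariant subset. It is connected by the Kollár–Shokurov theorem, a contradiction. So $\alpha_{\Gamma_0}(X_0)\ge1$.

By Zhuang's form of Tian's criterion [Z, Corollary 1.3], a klt Fano variety of dimension $d$ is K-polystable if its alpha invariant for a reductive group exceeds $d/(d+1)$. This proves the lemma. ∎

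The pencil defining $X_0$ is spanned by $(1,0,0,0)$ and $(0,0,0,1)$. It has $a_1\neq0$, so it is semistable. By Theorem B(2), the substack
$$\mathcal V=\mathcal M^K\cap[\mathbf G^{ss}/\Gamma]$$
is open in both stacks, and it contains $X_0$.

Every point of the fibre of $\pi$ through $X_0$ specialises to $X_0$, so it lies in $\mathcal V$. Since $\pi$ is closed, $\pi(X_0)$ has an open neighbourhood whose preimage $\mathcal V'$ is contained in $\mathcal V$.

A general pencil $U$ gives a smooth section lying in $\mathcal V'$. It is GIT-polystable by Theorem C(2), so it is a closed point of $\mathcal V'$. As $\mathcal V'$ is a union of fibres of $\pi$, it is a closed point of $\mathcal M^K$. So $S_U$ is K-polystable, hence Kähler–Einstein.

Finally, let $S_\xi$ be smooth with $b$ not diagonalisable. A one-parameter subgroup of $H$ degenerates $U_\xi$ to a polystable pencil $U'$. By Theorem C, this gives a test configuration whose central fibre $S_{U'}$ is smooth and not isomorphic to $S_\xi$.

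Its Futaki invariant is proportional to the weight of the CM line bundle at $U'$ [PT]. That bundle is an $H$-linearised $\mathbb Q$-line bundle on $\mathbf G$, hence a multiple of $\mathcal O(1)$. The weight vanishes because $U'$ is semistable. So $S_\xi$ is not K-polystable, and admits no Kähler–Einstein metric. ∎

## References

[Be] R. Berman, *K-polystability of Q-Fano varieties admitting Kähler–Einstein metrics*, Invent. Math. 203 (2016).

[BH] M. Bhargava, W. Ho, *Coregular spaces and genus one curves*, Camb. J. Math. 4 (2016).

[BM] V. Benedetti, L. Manivel, *On the automorphisms of hyperplane sections of generalized Grassmannians*, arXiv:2110.00255.

[Br] M. Brion, *Positivity in the Grothendieck group of complex flag varieties*, J. Algebra 258 (2002).

[CDS] X. Chen, S. Donaldson, S. Sun, *Kähler–Einstein metrics on Fano manifolds I–III*, J. Amer. Math. Soc. 28 (2015).

[CI] J. A. Christophersen, N. O. Ilten, *Vanishing cotangent cohomology for Plücker algebras*, arXiv:1409.3432.

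[Cl] J.-L. Clerc, *Special prehomogeneous vector spaces associated to $F_4,E_6,E_7,E_8$ and simple Jordan algebras of rank 3*, J. Algebra 264 (2003).

[DM] T. Dedieu, L. Manivel, *On the automorphisms of Mukai varieties*, Math. Z. 300 (2022).

[J] N. Jacobson, *Structure and Representations of Jordan Algebras*, AMS, 1968.

[Kr] S. Krutelevich, *Jordan algebras, exceptional groups, and Bhargava composition*, J. Algebra 314 (2007).

[L] Y. Liu, *Moduli of codimension two linear sections of subadjoint varieties*, arXiv:2403.17230.

[LM] Y. Liu, L. Manivel, *On linear sections of the spinor tenfold II*, arXiv:2504.21056.

[NY] A. Nishio, O. Yasukura, *Orbit decomposition of Jordan matrix algebras of order three under the automorphism groups*, arXiv:1007.2926.

[PT] S. Paul, G. Tian, *CM stability and the generalized Futaki invariant I*, arXiv:math/0605278.

[T] G. Tian, *K-stability and Kähler–Einstein metrics*, Comm. Pure Appl. Math. 68 (2015).

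[V] E. B. Vinberg, *The Weyl group of a graded Lie algebra*, Math. USSR Izv. 10 (1976).

[X] C. Xu, *K-stability of Fano Varieties*, Cambridge University Press, 2025.

[Z] Z. Zhuang, *Optimal destabilizing centers and equivariant K-stability*, Invent. Math. 226 (2021), arXiv:2004.09413.
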